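\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\usepackage{amsmath}
\newcommand{\poly}{\mathrm{poly}}

\title{Convex Polygon Partitions and Perfect Matching in Hypergraphs of Bounded Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Convex Partition Problem} for an integer $k$ asks whether $n$ given points, in general position in the plane, can be split into the vertex sets of convex $k$-gons. By the Erd\H{o}s--Szekeres theorem, a greedy procedure places all but a bounded number of the points. The difficulty lies in the last few.

Answering a question of Mitchell, K\'arolyi gave a polynomial time algorithm for $k=4$. In 2001, B\'ar\'any and K\'arolyi asked for a fast algorithm for $k=5$. To our knowledge, no polynomial time algorithm was known for any $k\ge5$.

We solve the problem for every $k$, in time $f(k)\cdot n^3$. The reason is not geometric: we show that a maximum matching in any $k$-uniform hypergraph of independence number $\alpha$ can be computed in time $2^{\alpha^{c}}n^k$, where $c$ depends only on $k$. The proof carries over to hypergraphs the method of skips, which El Maalouly and Steiner introduced for Exact Matching in graphs.
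\end{abstract}

\section{Introduction}

A classical theorem of Erd\H{o}s and Szekeres~\cite{ES} states that among any $\binom{2k-4}{k-2}+1$ points in general position in the plane, some $k$ are the vertices of a convex polygon. Applying it repeatedly, one can cover all but a bounded number of the points of any such set by vertex disjoint convex $k$-gons, which are allowed to cross. Erd\H{o}s, Tuza and Valtr~\cite{ETV} studied how many points may have to stay uncovered. Some leftover can be unavoidable, however large the set is. For instance, a point far below a finite subset of the parabola $y=x^2$ lies in no convex quadrilateral.

This leads to the \emph{Convex Partition Problem}, abbreviated $\mathrm{CP}_k$: given $n$ points in general position, decide whether vertex disjoint convex $k$-gons can cover all of them. Mitchell asked about the case $k=4$. K\'arolyi~\cite{Kar} solved it by showing that, for large sets whose size is divisible by four, the only obstacle is a certain parity condition, and he obtained an $O(n\log n)$ algorithm. In their survey on the Erd\H{o}s--Szekeres theorem, B\'ar\'any and K\'arolyi~\cite{BK} posed the problem of finding a fast algorithm for pentagons.

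The problem $\mathrm{CP}_k$ asks for a perfect matching in the $k$-uniform hypergraph whose edges are the convex $k$-gons. In general $k$-uniform hypergraphs this task is \textbf{NP}-complete for all $k\ge3$~\cite{Karp}. The Erd\H{o}s--Szekeres theorem says that our hypergraph has bounded \emph{independence number}, that is, every large enough set of vertices contains an edge. Any theorem of Ramsey type gives rise to a partition problem of this kind.

\subparagraph{Previous results on dense instances.}
Besides $\mathrm{CP}_4$, a few such problems have been solved individually. Bry\'s and Lonc~\cite{BL} gave a polynomial time algorithm for partitioning a graph into cliques and independent sets of a fixed size $k$. Lonc~\cite{Lonc} treated partitions of the edges of a graph into stars and matchings of size $k$.

For general hypergraphs, Keevash, Knox and Mycroft~\cite{KKM} and Han~\cite{Han} showed that perfect matching is tractable when every set of $k-1$ vertices lies in at least $(1/k+\varepsilon)n$ edges, respectively $n/k$ edges. These results do not apply here, since a hypergraph of bounded independence number may even have isolated vertices.

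In graphs, a bound on the independence number is known to help with Exact Matching~\cite{EMS,EMSW} and with Hamiltonicity~\cite{FGSS}.

\subparagraph{Our contribution.}
We answer the question of B\'ar\'any and K\'arolyi for all $k$, with an exponent that does not depend on $k$.

\begin{theorem}\label{th:convex}
There is a deterministic algorithm which, given $k\ge3$ and $n$ points in general position in the plane, computes a largest family of vertex disjoint convex $k$-gons in time $f(k)\cdot n^3$, for a computable function $f$. In particular, it solves $\mathrm{CP}_k$.
\end{theorem}

This comes from a general result on hypergraphs.

\begin{theorem}\label{th:main}
For every $k\ge 2$ there are a constant $c$ and a deterministic algorithm which, given $\alpha\ge k$ and a $k$-uniform hypergraph on $n$ vertices of independence number at most $\alpha$, computes a maximum matching in time $2^{\alpha^c}n^k$.
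\end{theorem}

For fixed $k$ and $\alpha$ the hypergraph has $\Theta(n^k)$ edges (\Cref{lem:count}), so the algorithm runs in linear time. Already for $k=3$, the factor $2^{\alpha^c}$ cannot be replaced by $2^{o(\alpha)}$ unless the Exponential Time Hypothesis fails. This holds because $\alpha\le n$ and, under that hypothesis, partitioning a graph into triangles admits no $2^{o(n)}$ algorithm~\cite{RKB}.

Combined with Ramsey's theorem and the sunflower lemma~\cite{ER}, \Cref{th:main} gives $O(n^k)$ algorithms for the following problems, when all parameters other than $n$ are fixed:
\begin{itemize}
\item covering an $n$-vertex graph of bounded independence number by disjoint copies of a given $k$-vertex graph;
\item partitioning an edge-colored complete $r$-uniform hypergraph, with $n$ vertices and boundedly many colors, into monochromatic cliques of size $k\ge r$;
\item partitioning a family of $n$ sets of size $r$ into sunflowers with $k$ petals.
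\end{itemize}
For $r=2$, the last two items contain the problems of~\cite{BL} and~\cite{Lonc}.

We also treat $k$-dimensional matching. The \emph{partite independence number} of a $k$-partite $k$-uniform hypergraph is the largest $\beta$ for which some independent set has exactly $\beta$ vertices in every part.

\begin{theorem}\label{th:partite}
In $k$-partite $k$-uniform hypergraphs of partite independence number at most $\beta$, a perfect matching can be found, if one exists, in deterministic time $n^{g(k,\beta)}$, for a computable function $g$.
\end{theorem}

Our plan is the one that El Maalouly and Steiner~\cite{EMS} devised for Exact Matching. They first compute an approximate solution and consider a true solution closest to it. If the two are far apart, Ramsey's theorem provides many local changes, called skips, that bring them closer. A single skip may spoil the solution, but a suitable set of skips has no net effect. Their skips are shortcuts in alternating cycles. Two hypergraph matchings do not differ by cycles, so we need another kind of skip and another way to make skips cancel.

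\subparagraph{Organization of the paper.}
\Cref{sec:prel} fixes the notation. \Cref{th:main} is proved in \Cref{sec:main}, \Cref{th:convex} in \Cref{sec:convex}, and \Cref{th:partite} in \Cref{sec:partite}. \Cref{sec:strong} shows that bounding the strong independence number does not help, and \Cref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prel}

A \emph{$k$-graph} is a $k$-uniform hypergraph. We assume $k\ge2$ throughout and write $[k]=\{1,\dots,k\}$. A set of vertices is \emph{independent} if it contains no edge. A \emph{matching} $M$ is a set of pairwise disjoint edges, and $V(M)$ is their union. A set of vertices is \emph{matchable} if it equals $V(M)$ for some matching $M$. We abbreviate perfect matching by PM.

Except in \Cref{sec:partite,sec:strong}, $H$ is a $k$-graph on $n$ vertices and $\alpha\ge k$ is an upper bound on its independence number. We write $\poly(\alpha)$ for a quantity bounded by $\alpha^c$, where $c$ is computable from $k$ alone.

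Our algorithm accesses $H$ in two ways.
\begin{itemize}
\item An \emph{edge test} asks whether a given $k$-set is an edge.
\item A \emph{type query} assigns a type to each vertex and specifies a multiset $\tau$ of $k$ types. It returns an edge whose multiset of types is $\tau$, or reports that there is none.
\end{itemize}

An \emph{ordered edge} is a tuple that lists the vertices of an edge in some order. We need the following standard count.

\begin{lemma}\label{lem:count}
Let $m\ge b\ge r$. An $r$-graph on $m$ vertices without an independent set of size $b$ has at least $(m/b)^r$ ordered edges.
\end{lemma}
\begin{proof}
Every $b$-set contains an edge, and every edge lies in $\binom{m-r}{b-r}$ such sets. So the number of edges is at least $\binom mb/\binom{m-r}{b-r}=\prod_{i=0}^{r-1}\frac{m-i}{b-i}\ge(m/b)^r$.
\end{proof}

\section{Bounded Independence Number Hypergraphs}\label{sec:main}

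A maximal matching misses at most $\alpha$ vertices, so an approximate solution is easy to obtain. Our first step shows that an exact solution, if there is one, can be found close to it.

\begin{theorem}\label{th:close}
There is a number $L=\poly(\alpha)$ with the following property. If $H$ has a PM, then for every matching $M$ there is a PM $M^*$ with $|M\setminus M^*|<L$.
\end{theorem}

\begin{remark*}
This alone puts $\mathrm{CP}_k$ in \textbf{P} for every fixed $k$. Take a maximal matching, delete fewer than $L$ of its edges in all possible ways, and try to match the at most $kL+\alpha$ uncovered vertices by brute force.
\end{remark*}

The second step removes $L$ from the exponent of $n$.

\begin{proposition}\label{prop:oracle}
There is a deterministic algorithm that finds a PM of $H$ or reports that none exists. It uses $2^{\poly(\alpha)}$ type queries, and $2^{\poly(\alpha)}n$ edge tests and other operations.
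\end{proposition}

\subsection{Proof Overview}

\subparagraph{Skips.}
Let $M^*$ be a PM that shares as many edges as possible with $M$. We may force an edge of $M\setminus M^*$ into $M^*$ and delete the edges that it meets. This leaves a small uncovered set, the remainder, which need not be matchable. If $M\setminus M^*$ is large, however, we can find several edges whose remainders are matchable together. Forcing all of them at once gives a PM closer to $M$, which is impossible.

\subparagraph{Blocks and hubs.}
For the algorithm we choose $M$ with more care. We cover almost all vertices by complete $k$-partite pieces, called blocks. After a few vertices are removed from a block, the rest of the block is matchable as long as its $k$ parts have equal size. An imbalance in any block can be passed on to a small fixed set of blocks, the hubs.

\subparagraph{Correctors.}
It then suffices to find a small matching, called a corrector, which deals with the vertices outside the blocks and has a balanced effect on the hubs. This condition depends only on boundedly many types of vertices, so a few type queries decide whether it can be met. Divisibility criteria of a similar kind are central to~\cite{KKM,Han}.

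\subsection{Detailed Proof}

\subparagraph{Matchable sets.}
We begin with a lemma of Ramsey type with polynomial bounds. Its proof is the known averaging argument for finding complete $k$-partite hypergraphs~\cite{Erd} and their iterated versions~\cite{EH}. Let $\gamma(r)=(k+2)(r+2)^k$.

\begin{lemma}\label{lem:join}
Let $b\ge\max\{k,r\}$. Let $G$ be a $k$-graph and $F$ an $r$-graph on the same vertex set $X$, neither of which has an independent set of size $b$. If $|X|\ge b^{\gamma(r)}$, then $F$ has pairwise disjoint edges $F_1,\dots,F_k$ such that every set consisting of one vertex from each $F_i$ is an edge of $G$.
\end{lemma}
\begin{proof}
Let $m=|X|$. Put $c_0=k$, $c_{i+1}=(r+1)(c_i+1)+r$ and $\delta_i=b^{-c_i}$. Since $c_{i+1}+2\le(r+2)(c_i+2)$, we have $c_i+2\le\gamma(r)$ for all $i\le k$. Hence $\delta_im/2\ge b$.

For $i=0,\dots,k$ we find edges $F_1,\dots,F_i$ of $F$ and a set $E_i\subseteq X^{k-i}$ of size at least $\delta_im^{k-i}$, such that all tuples in $F_1\times\dots\times F_i\times E_i$ are ordered edges of $G$. For $i=0$ this is \Cref{lem:count}.

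Suppose it holds for some $i<k$. For $T\in X^{k-i-1}$ let $X_T=\{x:(x,T)\in E_i\}$. At least a $\delta_i/2$ fraction of all $T$ satisfy $|X_T|\ge\delta_im/2$. For each of them, \Cref{lem:count} gives at least $(\delta_i/2b)^rm^r$ ordered edges of $F$ inside $X_T$. There are only $m^r$ tuples of length $r$. So some edge $F_{i+1}$ of $F$ lies in $X_T$ for a fraction of at least $(\delta_i/2)^{r+1}b^{-r}\ge\delta_{i+1}$ of all $T$. Let $E_{i+1}$ consist of these $T$.

At the end $E_k$ is nonempty, so all tuples in $F_1\times\dots\times F_k$ are ordered edges of $G$. An ordered edge has no repeated vertex, so the $F_i$ are disjoint.
\end{proof}

Define $d(1)=1$ and $d(s)=d(s-1)\,\gamma(k^{s-1})$ for $s\ge2$. The function $d$ is increasing and $d(s)\ge s$.

\begin{lemma}\label{lem:common}
Let $b\ge k$, and let $G_1,\dots,G_s$ be $k$-graphs on the same vertex set $X$, none of which has an independent set of size $b$. If $|X|\ge b^{d(s)}$, then some set of $k^s$ vertices is matchable in each of $G_1,\dots,G_s$.
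\end{lemma}
\begin{proof}
For $s=1$ take any edge. For $s\ge2$ let $r=k^{s-1}$, and let $F$ be the $r$-graph of all $r$-sets that are matchable in each of $G_1,\dots,G_{s-1}$. By induction, $F$ has no independent set of size $b'=b^{d(s-1)}$, and $b'\ge\max\{b,r\}$.

Apply \Cref{lem:join} to $G_s$ and $F$, with $b'$ in place of $b$. The set $F_1\cup\dots\cup F_k$ has size $k^s$. It is matchable in $G_1,\dots,G_{s-1}$ because each $F_i$ is. It is matchable in $G_s$ because it spans a complete $k$-partite $k$-graph with parts of equal size.
\end{proof}

We now fix the parameters:
\[
\rho=(\alpha+1)^{d(k^2)},\qquad L=k^3\rho,\qquad \ell=L+\alpha,\qquad q=3k^{k+2}(\alpha+1)^k\ell,\qquad R=(\alpha+q)^{\gamma(q)}.
\]
The first four are $\poly(\alpha)$, and $R=2^{\poly(\alpha)}$.

\subparagraph{Skips.}
Let $M$ be a matching and $M^*$ a PM. For $e\in M\setminus M^*$, let $N(e)$ be the set of edges of $M^*$ that meet $e$. The \emph{remainder} of $e$ is $J(e)=V(N(e))\setminus e$. Note that $2\le|N(e)|\le k$ and $|J(e)|=k(|N(e)|-1)$.

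\begin{definition}
A \emph{skip set} is a nonempty set $S\subseteq M\setminus M^*$ such that the sets $N(e)$, $e\in S$, are pairwise disjoint and $\bigcup_{e\in S}J(e)$ is matchable.
\end{definition}

\begin{lemma}\label{lem:use}
If there is a skip set, then some PM shares more edges with $M$ than $M^*$ does.
\end{lemma}
\begin{proof}
Let $S$ be a skip set. Remove the edges of $\bigcup_{e\in S}N(e)$ from $M^*$. Then add the edges of $S$ and a matching with vertex set $\bigcup_{e\in S}J(e)$. The result is a PM. No removed edge belongs to $M$, since each one meets a different edge of $M$. So the new PM contains $(M\cap M^*)\cup S$.
\end{proof}

\begin{lemma}\label{lem:skip}
If $|M\setminus M^*|\ge L$, then there is a skip set.
\end{lemma}
\begin{proof}
An edge of $M^*$ meets at most $k$ edges of $M$. Hence $N(e)$ intersects $N(e')$ for at most $k(k-1)$ edges $e'\ne e$. We can thus greedily pick $L/k^2$ edges $e\in M\setminus M^*$ whose sets $N(e)$ are pairwise disjoint. Among them is a set $X$ of $\rho$ edges with the same value of $|N(e)|$. Their remainders are pairwise disjoint and have a common size $s\le k^2$.

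Number the vertices of each remainder from $1$ to $s$. For $j\in[s]$ define a $k$-graph $G_j$ on $X$, in which $k$ members form an edge if the $j$-th vertices of their remainders form an edge of $H$. No $G_j$ has an independent set of size $\alpha+1$.

By \Cref{lem:common}, some nonempty $S\subseteq X$ is matchable in every $G_j$. So for each $j$, the $j$-th vertices of the remainders $J(e)$, $e\in S$, form a matchable set in $H$. These $s$ sets partition $\bigcup_{e\in S}J(e)$, so $S$ is a skip set.
\end{proof}

\begin{proof}[Proof of \Cref{th:close}]
Choose a PM $M^*$ that maximizes $|M\cap M^*|$. There is no skip set by \Cref{lem:use}, so $|M\setminus M^*|<L$ by \Cref{lem:skip}.
\end{proof}

\subparagraph{Blocks.}
We turn to the algorithm.

\begin{definition}
A \emph{block} $Q$ consists of $k$ disjoint sets $Q_1,\dots,Q_k$ of $q$ vertices each, called its \emph{bags}, such that every set consisting of one vertex from each bag is an edge of $H$. The vertices of each bag are numbered from $1$ to $q$.
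\end{definition}

Any $R$ vertices contain a block. This is \Cref{lem:join} with $r=q$, $b=\alpha+q$ and $F$ the complete $q$-graph. As long as at least $R$ vertices are unused, we take $R$ of them and find a block among them by brute force. This yields a family of disjoint blocks, and the word block refers to this family from now on. The set $W$ of vertices outside the blocks has size less than $R$.

Let $M$ consist of a PM of each block together with a maximal matching of $H[W]$. The vertices missed by $M$ form an independent set, so there are at most $\alpha$ of them.

\subparagraph{Hubs.}
Call $k$ distinct bags a \emph{link} if, for at least $q/(\alpha+1)^k$ values of $j\in[q]$, their $j$-th vertices form an edge of $H$. Call a set $I$ of $k^k$ blocks \emph{linked} if, for each $p\in[k]$, the bags $Q_p$ with $Q\in I$ can be partitioned into links.

\begin{lemma}\label{lem:linked}
Any $\rho$ blocks contain a linked set.
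\end{lemma}
\begin{proof}
Consider any $\alpha+1$ bags. For each $j\in[q]$, their $j$-th vertices contain an edge. There are at most $(\alpha+1)^k$ ways to choose $k$ of the bags, so one of these choices is a link.

For $p\in[k]$ let $G_p$ be the $k$-graph on the given blocks in which $k$ blocks form an edge if their $p$-th bags form a link. We have just seen that $G_p$ has no independent set of size $\alpha+1$. Apply \Cref{lem:common} with $s=k$.
\end{proof}

We scan the blocks once and maintain a set $\mathcal D$ of \emph{hubs}, which is initially empty. If $\mathcal D\cup\{Q\}$ contains no linked set, then the current block $Q$ becomes a hub. Otherwise we record such a linked set as $I(Q)$. Since $\mathcal D$ never contains a linked set, $I(Q)$ consists of $Q$ and $k^k-1$ hubs. Moreover, $|\mathcal D|<\rho$ by \Cref{lem:linked}.

\subparagraph{Correctors.}
For a matching $A$ and a block $Q$, let
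\[
x_Q(A)=\bigl(|V(A)\cap Q_1|,\dots,|V(A)\cap Q_k|\bigr).
\]
The \emph{load} of $A$ on a hub $D$ is the vector
\[
x_D(A)-\sum_{Q\notin\mathcal D:\ D\in I(Q)}x_Q(A).
\]
A vector is \emph{constant} if all of its entries are equal.

\begin{definition}
A \emph{corrector} is a matching $A$ with at most $\ell$ edges such that
\begin{itemize}
\item[(a)] the load of $A$ on every hub is constant, and
\item[(b)] $W\setminus V(A)$ is a union of edges of $M$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:corrector}
$H$ has a PM if and only if there is a corrector. A PM can be constructed from a corrector in time $\poly(\alpha)\cdot n$.
\end{lemma}
\begin{proof}
Suppose that $H$ has a PM. Let $M^*$ be given by \Cref{th:close}, and let $A=M^*\setminus M$. The edges of $A$ cover exactly the vertices of $M\setminus M^*$ and the vertices missed by $M$. Hence $|A|\le L+\alpha=\ell$.

The complement of $V(A)$ is a union of edges of $M$. Each edge of $M$ either lies in $W$, or lies in one block and has one vertex in each of its bags. This gives (b). It also shows that every $x_Q(A)$ is constant, which gives (a).

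Conversely, let $A$ be a corrector. For $Q\notin\mathcal D$ and $p\in[k]$, a \emph{transfer} at $(Q,p)$ is the following operation. Partition the $p$-th bags of the blocks in $I(Q)$ into links. For each link, add to the current matching one edge that has a vertex in each bag of the link. This increases the $p$-th entry of $x_{Q'}$ by one for every $Q'\in I(Q)$ and changes no other entry. In particular, it changes no load.

For each $Q\notin\mathcal D$, let $m_Q$ be the largest entry of $x_Q(A)$. For each $p$, perform $m_Q-|V(A)\cap Q_p|$ transfers at $(Q,p)$. Since $\sum_Q m_Q\le k\ell$, there are at most $k^2\ell$ transfers in total, and each covers $k^k$ vertices. So the current matching never covers more than $k\ell+k^{k+2}\ell$ vertices. Every link offers at least $q/(\alpha+1)^k=3k^{k+2}\ell$ pairwise disjoint edges. Hence one of them is always free, and all transfers can be carried out.

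Let $A'$ be the resulting matching. By construction, $x_Q(A')$ is constant for every $Q\notin\mathcal D$. The loads are still constant, so $x_D(A')$ is constant for every hub $D$ as well. Thus in each block all bags have equally many uncovered vertices, and we match these arbitrarily across the bags. Transfers do not touch $W$, so by (b) the rest of $W$ is covered by edges of $M$. Together these edges form a PM.
\end{proof}

\subparagraph{Finding a corrector.}
We give types to the vertices as follows.
\begin{itemize}
\item Each vertex of $W$ has a type of its own.
\item The vertices in the $p$-th bag of a hub $D$ have type $(D,p)$.
\item The vertices in the $p$-th bag of any other block $Q$ have type $(I(Q)\setminus\{Q\},p)$.
\end{itemize}
There are at most $R+k\rho+k\rho^{k^k}=2^{\poly(\alpha)}$ types. Conditions (a) and (b) depend only on how many vertices of each type $V(A)$ contains. The \emph{type of an edge} is the multiset of the types of its vertices.

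The next lemma is the standard construction of representative families, which goes back to Monien~\cite{Mon}.

\begin{lemma}\label{lem:rep}
For each edge type $\tau$, we can use at most $k^{k\ell+1}$ type queries to compute a family $\mathcal R_\tau$ of at most $k^{k\ell+1}$ edges of type $\tau$ with the following property. If a set $Y$ of at most $k\ell$ vertices is avoided by some edge of type $\tau$, then it is avoided by an edge of $\mathcal R_\tau$.
\end{lemma}
\begin{proof}
We use a recursive procedure that takes a vertex set $Z$, starting with $Z=\emptyset$. It asks for an edge of type $\tau$ that avoids $Z$. This is a type query in which the vertices of $Z$ are given a new type. If an edge $e$ is returned, we put it in $\mathcal R_\tau$. If in addition $|Z|<k\ell$, we recurse on $Z\cup\{v\}$ for each $v\in e$. There are at most $k^{k\ell+1}$ calls.

Given $Y$ as in the statement, let $Z$ be a largest subset of $Y$ on which the procedure was called. That call returned an edge $e$. If $e$ contained a vertex $v\in Y$, the procedure would also have been called on $Z\cup\{v\}\subseteq Y$. So $e$ avoids $Y$.
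\end{proof}

\begin{proof}[Proof of \Cref{prop:oracle}]
We compute the blocks, the matching $M$ and the hubs. Finding one block takes at most $R^{kq}q^k$ edge tests, and scanning one block takes $\poly(\alpha)$ operations. The total is $2^{\poly(\alpha)}n$.

Next we compute $\mathcal R_\tau$ for each of the $2^{\poly(\alpha)}$ edge types. Suppose that a corrector $A$ exists. By \Cref{lem:rep}, we can replace its edges one at a time, each by a member of the appropriate family $\mathcal R_\tau$ that avoids all other current edges. The types are preserved, so the result is a corrector contained in $\bigcup_\tau\mathcal R_\tau$.

This union has $2^{\poly(\alpha)}$ edges, so it has $2^{\poly(\alpha)}$ subsets of size at most $\ell$. We test them all and finish with \Cref{lem:corrector}.
\end{proof}

\begin{proof}[Proof of \Cref{th:main}]
For $0\le u\le\alpha$, form $H_u$ from $H$ by adding $u$ disjoint groups of $k-1$ new vertices, and making each group together with each old vertex an edge. Then $H_u$ has a PM if and only if some matching of $H$ misses exactly $u$ vertices. The independence number of $H_u$ is at most $\alpha+(k-1)u\le k\alpha$.

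A maximum matching of $H$ misses at most $\alpha$ vertices. So we obtain one by applying \Cref{prop:oracle} to each $H_u$ and taking the least $u$ that succeeds. Edge tests are table lookups, and a type query is answered by scanning all edges. The total time is $2^{\poly(\alpha)}n^k$.
\end{proof}

\section{Convex Polygons}\label{sec:convex}

Let $P$ be a set of $n$ points in the plane with no three on a line. Let $H$ be the $k$-graph on $P$ whose edges are the $k$-sets in convex position. By~\cite{ES} we may take $\alpha=\binom{2k-4}{k-2}+1$. The time for an edge test depends only on $k$. It remains to answer type queries without listing all edges. For this we use a familiar kind of dynamic program for convex polygons (cf.~\cite{EORW}).

\begin{lemma}\label{lem:dp}
A type query to $H$ can be answered in time $2^{O(k)}n^3$.
\end{lemma}
\begin{proof}
Sort the $n(n-1)$ directed segments between points of $P$ by their angle in $[0,2\pi)$, breaking ties arbitrarily. Call a walk \emph{sorted} if its segments appear in this order. A convex $k$-gon gives a sorted closed walk with $k$ segments: traverse it counterclockwise, beginning with the side of least angle.

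Conversely, consider a sorted closed walk with $k\ge3$ segments. Its angles increase strictly, since two consecutive segments of equal angle would give three collinear points. Its segment vectors sum to zero and have at least three directions, so they do not all lie in a closed half-plane through the origin. Hence the walk turns left by less than $\pi$ at every vertex, and by $2\pi$ in total. It is therefore the boundary of a convex $k$-gon.

Let $\tau$ be the multiset in the query, and fix a starting point $p_0$. We process the segments in order and mark pairs $(p,\sigma)$, where $p\in P$ and $\sigma\subseteq\tau$ is a multiset. A mark means that the segments processed so far contain a sorted walk from $p_0$ to $p$ whose vertices, apart from the initial one, have the types $\sigma$.

Initially only $(p_0,\emptyset)$ is marked. When we process the segment from $p$ to $p'$, we consider every marked pair $(p,\sigma)$. We add the type of $p'$ to $\sigma$ and, if the result $\sigma'$ is contained in $\tau$, we mark $(p',\sigma')$.

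An edge of type $\tau$ exists if and only if $(p_0,\tau)$ gets marked for some $p_0$, and it can be recovered by backtracking. There are $n$ choices of $p_0$, fewer than $n^2$ segments, and at most $2^k$ multisets $\sigma$.
\end{proof}

\begin{proof}[Proof of \Cref{th:convex}]
We proceed as in the proof of \Cref{th:main}. A type query to $H_u$ is answered by applying \Cref{lem:dp} to the old edges and scanning the $un$ new ones. Since $\alpha$ depends only on $k$, the total time is $f(k)\cdot n^3$.
\end{proof}

\section{Partite Hypergraphs}\label{sec:partite}

Now let $H$ be a $k$-partite $k$-graph with parts $V_p$, $p\in\mathbb Z_k$, and partite independence number at most $\beta$. We may assume that the parts have equal size, as otherwise there is no PM.

In the proof of \Cref{th:close}, the independence number served only to find matchable unions of remainders. We replace that step by the following lemma. Let $\rho'$ be the least number such that every coloring of the $k$-subsets of a $\rho'$-set with $2^{k^2}$ colors has a monochromatic set of size $k(\beta+1)$.

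\begin{lemma}\label{lem:partite}
Let $s\le k$, and let $J_1,\dots,J_{\rho'}$ be disjoint sets, each having exactly $s$ vertices in every part. Then the union of some $k$ of them is matchable.
\end{lemma}
\begin{proof}
Write $J_i\cap V_p=\{v(i,j,p):j\in[s]\}$. For indices $i_0<\dots<i_{k-1}$ and a pair $(j,t)\in[s]\times\mathbb Z_k$, let
\[
e(j,t)=\{v(i_{p+t},j,p):p\in\mathbb Z_k\},
\]
where subscripts are taken modulo $k$. These $sk$ sets partition $J_{i_0}\cup\dots\cup J_{i_{k-1}}$.

Color $\{i_0,\dots,i_{k-1}\}$ by the set of pairs $(j,t)$ for which $e(j,t)$ is an edge. Take a monochromatic set of $k(\beta+1)$ indices, and cut it into consecutive groups $I_0<\dots<I_{k-1}$ of size $\beta+1$.

Fix $(j,t)$. The vertices $v(i,j,p)$ with $p\in\mathbb Z_k$ and $i\in I_{p+t}$ number $\beta+1$ in each part, so they contain an edge. This edge is $e(j,t)$ for some indices $i_0\in I_0,\dots,i_{k-1}\in I_{k-1}$. Hence the common color contains every pair $(j,t)$, and any $k$ indices of the monochromatic set will do.
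\end{proof}

\begin{proof}[Proof of \Cref{th:partite}]
Let $M$ be a maximal matching. It misses at most $\beta$ vertices in each part. Suppose that a PM exists, and let $M^*$ be one that maximizes $|M\cap M^*|$.

Assume that $|M\setminus M^*|\ge k^3\rho'$. As in the first paragraph of the proof of \Cref{lem:skip}, we find $\rho'$ edges $e\in M\setminus M^*$ whose sets $N(e)$ are pairwise disjoint and of equal size. Each remainder $J(e)$ has $|N(e)|-1$ vertices in every part. So \Cref{lem:partite} gives a skip set, which contradicts \Cref{lem:use}.

Thus $|M\setminus M^*|<k^3\rho'$. We try all possibilities for $M\setminus M^*$, and complete the rest of $M$ to a PM by brute force on at most $k(k^3\rho'+\beta)$ vertices.
\end{proof}

\section{Strong Independence Number}\label{sec:strong}

A set of vertices is \emph{strongly independent} if no two of its members lie in a common edge. For graphs this is ordinary independence. For $k\ge3$, bounding the size of such sets is a weaker assumption than that of \Cref{th:main}, and it does not make the problem easier.

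\begin{theorem}
For every $k\ge3$, deciding whether a $k$-graph has a PM is \textbf{NP}-complete, even if all strongly independent sets have size at most $2$.
\end{theorem}
\begin{proof}
Given any $k$-graph $H$ with at least $k$ vertices, add new vertices $v_1,\dots,v_k$ and the edge $e=\{v_1,\dots,v_k\}$. Also add every set consisting of $v_1$ and $k-1$ old vertices as an edge. Now any two old vertices lie in a common edge, and so do any two new vertices.

The only edge containing $v_2$ is $e$, so every PM uses $e$, and its other edges form a PM of $H$. Conversely, adding $e$ to a PM of $H$ gives a PM of the new $k$-graph.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conc}

We have shown that partitioning a point set into convex $k$-gons is fixed-parameter tractable in $k$, which settles the problem of B\'ar\'any and K\'arolyi. More generally, for every fixed uniformity, maximum matching in hypergraphs is fixed-parameter tractable in the independence number.

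Our function $f$ is enormous, and for $k=4$ our algorithm is slower than K\'arolyi's. We do not know whether $O(n\log n)$ time is possible for every fixed $k$, or whether $\mathrm{CP}_k$ is \textbf{NP}-hard when $k$ is part of the input. For hypergraphs, it remains to decide whether the factor $2^{\poly(\alpha)}$ can be lowered to $2^{O(\alpha)}$ for fixed $k$, and whether the Ramsey number in \Cref{sec:partite} can be replaced by a polynomial in $\beta$.

\end{document}
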